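\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\Sq}{\mathop{\square}\nolimits}
\newcommand{\sm}[1]{\begin{psmallmatrix}#1\end{psmallmatrix}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
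\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Isogeny graphs of elliptic curves over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the isogeny graph $\G(E/K)$ of an elliptic curve $E$ over an arbitrary field $K$, with no hypothesis on the characteristic or on $\End_K E$. This removes both hypotheses from the classification of Barrios, Gonz\'alez-Jim\'enez and Novak. We also prove an exact converse: for every field $k$, we give explicit necessary and sufficient conditions for a graph to occur over a regular extension of $k$.

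As applications, we determine the graphs of curves with rational complex multiplication over every number field, and the maximal order of the size of their isogeny classes. We also show that only finitely many graphs with $\End_KE=\Z$ occur over any $p$-adic field, and we list all isogeny graphs over a $p$-adic field whose ramification index $e$ satisfies $p>3e+1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over a field $K$ of characteristic $p\ge0$. The \emph{isogeny graph} $\G(E/K)$ has a vertex for each $K$-isomorphism class of curves $K$-isogenous to $E$. For each vertex $E'$ and each $K$-subgroup scheme $C\subset E'$ of prime order $\ell$, it has an arrow $E'\to E'/C$ of weight $\ell$. By an edge we mean a pair of opposite arrows. Forgetting directions and multiplicities gives the graph studied in \cite{BGN}, and nothing is lost in doing so when $\End_KE=\Z$.

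Over finite fields, the study of these graphs rests on work of Deuring \cite{Deu} and Waterhouse \cite{Wat}. Ordinary curves give the volcanoes of Kohel \cite{Koh}, and supersingular classes are described in \cite{DG,AAM}. Volcanoes also govern complex multiplication (CM) in characteristic $0$ \cite{Cla,CS}. Isogenies over function fields are studied in \cite{GP}, and the graphs over $\Q$ are listed in \cite{CLR}.

The most general classification we know of is due to Barrios, Gonz\'alez-Jim\'enez and Novak \cite[Theorems 1 and 2]{BGN}, who assume that $p=0$ and $\End_KE=\Z$. They show that $\G(E/K)$ is a weak Cartesian product of trees, one for each prime. They list these trees, realize them over suitable fields, and find conditions that the trees impose on $K$. In this article we drop both assumptions and answer the following question:
\begin{center}
\emph{Which graphs are isogeny graphs of elliptic curves, and which of them\\ remain possible when the field of constants is prescribed?}
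\end{center}

Three kinds of graph appear in the answer. The first are the trees of \cite{BGN}, which we call \emph{thick $\ell$-trees}. They lie in the $(\ell+1)$-regular tree, and their edges have weight $\ell$. For $r<\infty$, the trees $\HH^r_{\ell^\kappa}$, $\HH^r_{\ell^{\infty,+}}$ and $\HH^r_{\ell^\infty}$ are the $r$-neighborhoods of a path of length $\kappa-2r$, of a ray, and of a line. The tree $\HH^\infty_{\ell^{\infty,+}}$ is a horoball, and $\HH^\infty_{\ell^\infty}$ is the whole tree. We call $r$ the \emph{thickness} and write $\kappa\le\infty$ for the diameter. Thus $\HH^0_\ell$ is a single edge.

For the second kind, let $F$ be an imaginary quadratic field of discriminant $\Delta_F$, and let $\ff$ be a supernatural number. Consider the lattices $L\subset F$ whose multiplier ring has conductor dividing $\ff$. The graph $\V(F,\ff)$ has these lattices, modulo $F^\times$, as its vertices. It has an arrow of weight $\ell$ from $L$ for each such lattice containing $L$ with index $\ell$. The third kind is the graph $\mathcal B_p$ of the supersingular curves over $\overline\F_p$.

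A field $k$ of characteristic $p\geq 0$ enters through two invariants. For $\ell\ne p$, let $s_\ell(k)$ be the supremum of the $n\ge0$ such that every value of the cyclotomic character $\chi_\ell$ on $G_k$ is a square modulo $\ell^n$. If $p\neq2$, this is given as follows, with $\ell^*=(-1)^{(\ell-1)/2}\ell$:
\[
s_\ell(k)=\begin{cases}0&\sqrt{\ell^*}\notin k,\\ \infty&\sqrt{\ell^*}\in k\end{cases}\quad(\ell\text{ odd}),
\qquad
s_2(k)=\begin{cases}1&i\notin k,\\2&i\in k,\ \zeta_8\notin k,\\ \infty&\zeta_8\in k.\end{cases}
\]
Next, let $\OO(f)\subset F$ be the order of conductor $f$, and let $H_f\in\Z[X]$ be its Hilbert class polynomial. Suppose that $F$ embeds in $k$ if $p=0$, and that $p$ splits in $F$ if $p>0$. Then $\D(k,F)$ denotes the set of supernatural numbers $\ff$, not divisible by $p$, such that $H_f$ has a root in $k$ for every positive integer $f\mid\ff$. We order it by divisibility. For all other $F$ we put $\D(k,F)=\varnothing$.

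\begin{definition}
A graph is \emph{$k$-admissible} if it is isomorphic to one of the following.
\begin{enumerate}
\item[(I)] A weak Cartesian product $\Sq_\ell(\HH_\ell,x_\ell)$ of thick $\ell$-trees with arbitrary base points, such that for every $\ell\ne p$ the diameter and thickness of $\HH_\ell$ satisfy
\begin{equation}\label{eq:adm}
\min\{\lfloor\kappa_\ell/2\rfloor,\ s_\ell(k),\ v_\ell(24)\}\ \le\ r_\ell\ \le\ s_\ell(k),
\end{equation}
and such that $\HH_p$ is a ray or a line if $p>0$.
\item[(II)] A graph $\V(F,\ff)$ with $\ff\in\D(k,F)$, where either $\ff$ is maximal in $\D(k,F)$, or $\ff=1$ and $\Delta_F\in\{-3,-4\}$.
\item[(III)] If $p>0$, a graph in Table \ref{ta:ss} whose conditions are satisfied.
\end{enumerate}
\end{definition}

\begin{table}[ht]
\caption{Supersingular graphs. Here $f_p=2$ if $p\equiv3\bmod4$, and $f_p=1$ otherwise.}\label{ta:ss}
\begin{tabular}{clll}
\toprule
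Row&Graph&Characteristic&Constants\\
\midrule
1&$\mathcal B_p$&any&$\F_{p^2}\subset k$\\
2&$\V(\Q(\sqrt{-p}),f_p)$&any&$\F_{p^2}\not\subset k$\\
3&$\V(\Q(i),1)\sq\HH^0_p$&$p\equiv3\bmod4$&$\F_{p^2}\subset k$\\
4&$\HH^0_2\sq\HH^0_p$&$p\equiv3\bmod4$&$\F_{p^2}\not\subset k$\\
5&$\V(\Q(\sqrt{-3}),1)\sq\HH^0_p$&$p\equiv2\bmod3$&$\F_{p^2}\subset k$\\
6&$\HH^0_3\sq\HH^0_p$&$p\equiv2\bmod3$&$\F_{p^2}\not\subset k$\\
7&$\V(\Q(i),1)$&$p=2$&any\\
8&$\V(\Q(\sqrt{-3}),1)$&$p=3$&any\\
9&$\HH^0_p$&$p\in\{2,3\}$&any\\
\bottomrule
\end{tabular}
\end{table}

\begin{mainthm}\label{thm:main}
Let $k$ be any field.
\begin{enumerate}
\item For every elliptic curve $E/k$, the graph $\G(E/k)$ is $k$-admissible. It has type \textup{(III)} if $E$ is supersingular. Otherwise it has type \textup{(I)} if $\End_kE=\Z$, and type \textup{(II)} if $\End_kE\ne\Z$.
\item A graph is isomorphic to $\G(E/K)$ for some elliptic curve $E$ over some regular extension $K$ of $k$ if and only if it is $k$-admissible. One can take $K/k$ of transcendence degree at most one.
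\item In a given characteristic, an admissible graph determines its type. According to the type, it also determines the trees $\HH_\ell$, the pair $(F,\ff)$, or the row of Table \ref{ta:ss}.
\end{enumerate}
\end{mainthm}

For $p=0$ and type (I), part (1) recovers the shapes and the conditions on the field found in \cite{BGN}. Part (2) shows that the constants of the field impose no further condition. The curves in rows 4, 6 and 9 are supersingular but have $\End_KE=\Z$, which cannot happen over a finite field. Letting $k$ vary gives the following.

\begin{maincor}\label{cor:lists}
\begin{enumerate}
\item The isogeny graphs in characteristic $0$ are exactly the following: the weak products of thick $\ell$-trees in which $r_2\ge1$ if $\kappa_2\ge2$, and the graphs $\V(F,\ff)$ in which $\ff$ is even if $2$ splits in $F$.
\item A graph of type \textup{(I)} occurs in characteristic $p>0$ if and only if it is admissible for $\F_p$ or for $\F_{p^2}$.
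\end{enumerate}
\end{maincor}

In characteristic $0$ the trees at different primes can be chosen independently \cite[Proposition 9.1]{BGN}. This fails in positive characteristic. For $p\geq5$, the graph $\HH^1_{16}\sq\HH^1_9\sq\HH^0_{p^{\infty,+}}$ occurs if and only if $p\equiv7\bmod12$. If $p\equiv11\bmod12$, then each of its first two factors occurs, but the two never occur together.

One can also ask, as in \cite{BGN}, which graphs occur over a \emph{given} field. For type (II), essentially no extension is needed.

\begin{mainthm}\label{thm:cm}
Every $K$-admissible graph of type \textup{(II)} occurs over $K$ itself, with the possible exception of $\V(\Q(i),1)$ and $\V(\Q(\sqrt{-3}),1)$. If $K$ is a number field, there is no exception.
\end{mainthm}

Our description of these graphs gives an analogue for isogeny classes of the theorem of Clark and Pollack on CM torsion \cite{CP}.

\begin{maincor}\label{cor:size}
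Let $N(d)$ be the largest size of the $K$-isogeny class of a curve $E/K$ with $\End_KE\neq\Z$, as $K$ ranges over the number fields of degree $d$ \textup{(}and $N(d)=0$ if there is no such curve\textup{)}. Then
\[
\limsup_{d\to\infty}\frac{N(d)}{d\log\log d}=\frac{\exp(\gamma)}2,
\]
where $\gamma$ is Euler's constant.
\end{maincor}

Finally, we answer the question for a given field completely over all but finitely many completions of any number field. Here $p$ denotes the residue characteristic. Let $\T_\ell(F,f)$ be the $v_\ell(f)$-neighborhood of a line, an edge or a vertex, according as $\ell$ is split, ramified or inert in $F$. Its base point lies on that line, edge or vertex. Put
\[
\W(F,f)=\Sq_{\ell\ne p}\T_\ell(F,f),\qquad \W_\infty=\Sq_{\ell\ne p}\HH^\infty_{\ell^\infty}.
\]

\begin{mainthm}\label{thm:local}
Let $K/\Q_p$ be a finite extension with ramification index $e$ and residue field $\F_q$.
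\begin{enumerate}
\item Up to isomorphism, there are only finitely many graphs $\G(E/K)$ with $\End_KE=\Z$.
\item If $p>3e+1$, then the isogeny graphs over $K$ are exactly the $K$-admissible graphs of type \textup{(II)} and the following:
\begin{enumerate}
\item $\Sq_\ell\HH^{v_\ell(q-1)}_{\ell^{\infty,+}}$, with leaves as base points;
\item $\W(F,f)\sq\HH^0_{p^{\infty,+}}$, where either $f^2\Delta_F=a^2-4q$ for an integer $a$ prime to $p$, or $f=1$, $\Delta_F\in\{-3,-4\}$ and $p$ splits in $F$;
\item the graphs $\W$ and $\W\sq\HH^0_p$ with $\W$ as below, except that the products coming from the first row are omitted when $e=1$.
\end{enumerate}
\end{enumerate}
\[
\begin{array}{lll}
\toprule
&q\text{ a square}&q\text{ not a square}\\
\midrule
\text{any }p&\W_\infty&\W(\Q(\sqrt{-p}),f_p)\\
p\equiv3\bmod4&\W(\Q(i),1)&\HH^0_2\\
p\equiv2\bmod3&\W(\Q(\sqrt{-3}),1)&\HH^0_3\\
\bottomrule
\end{array}
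\]
\end{mainthm}

We do not determine the graphs of type (I) over a given number field. That would require knowing which of the curves $X_0(N)$ have non-cuspidal rational points.

Several ingredients are known. The shapes of fixed subtrees of the Bruhat--Tits tree were found by Arenas-Carmona \cite[\S5]{AC} and by Bella\"iche and Chenevier \cite{BC}; we include a short proof because we need explicit formulas. Over finite fields, types (II) and (III) reduce to the results cited above. For $p=0$ and $\Delta_F<-4$, our determination of $\ff$ amounts to the known relation between projective torsion fields and ring class fields; see \cite[\S6.5]{Cla}. What we add is the complete list over all fields, the exact converse, and the applications.

\textbf{Outline of paper.} Section \ref{sec:prelim} collects background. Section \ref{sec:dec} writes every isogeny graph as a quotient of a product of trees. Sections \ref{sec:I}, \ref{sec:II} and \ref{sec:III} treat the three types, and Section \ref{sec:II} contains the proof of Theorem \ref{thm:cm}. Section \ref{sec:proof} proves Theorem \ref{thm:main} and Corollaries \ref{cor:lists} and \ref{cor:size}. Section \ref{sec:local} proves Theorem \ref{thm:local}.

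\section{Preliminaries}\label{sec:prelim}

\subsection{Elliptic curves and Galois representations}
Let $K^s$ be a separable closure of $K$ and $G_K=\Gal(K^s/K)$. For $\ell\ne p$, let $\rho_\ell$ be the representation of $G_K$ on $V_\ell E=T_\ell E\otimes\Q$. Its determinant is $\chi_\ell$. We use the following standard facts; see \cite{Deu}, \cite[Chapters 10 and 13]{Lan}, \cite{Sil} and \cite{Voi}.

\begin{enumerate}
\item[(E1)] All geometric homomorphisms between elliptic curves over $K$ are defined over $K^s$. The ring $\End(E_{\overline K})$ is $\Z$, an imaginary quadratic order, or (exactly when $E$ is supersingular) a maximal order in the quaternion algebra $B$ ramified at $p$ and $\infty$. It is $\Z$ if $j(E)$ is transcendental over the prime field, and the converse holds if $p>0$. For $\ell\neq p$, the ring $\End_K(E)\otimes\Z_\ell$ consists of the elements of $\End_K(E)\otimes\Q_\ell$ that preserve $T_\ell E$.
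\item[(E2)] An imaginary quadratic field $F$ is the endomorphism algebra of a curve over $\overline K$ if and only if $p=0$ or $p$ splits in $F$. These curves then form one isogeny class, and their conductors are not divisible by $p$. For $p\nmid f$, the curves with ring $\OO(f)$ are those whose $j$-invariant is a root of $H_f$. If such a curve is defined over $K$, then so are all its endomorphisms, unless $p=0$ and $F$ does not embed in $K$; in that case $\End_KE=\Z$.
\item[(E3)] (Igusa \cite{Igu}.) If $E/k(t)$ has $j(E)=t$, then the image of $G_{\overline k(t)}$ under $\prod_{\ell\ne p}\rho_\ell$, together with $-1$, generates $\prod_{\ell\ne p}\SL_2(\Z_\ell)$.
\end{enumerate}

\subsection{Graph theory}
Isomorphisms of graphs preserve weights and multiplicities of arrows. The \emph{weak Cartesian product} $\Sq_\ell(\HH_\ell,x_\ell)$ has as vertices the tuples $(y_\ell)$ with $y_\ell=x_\ell$ for almost all $\ell$. An arrow moves one coordinate along an arrow of the corresponding factor. Changing finitely many base points does not change the product.

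If a group acts on a graph, the \emph{quotient} has the orbits as its vertices. The arrows leaving an orbit are the images of the arrows leaving one chosen representative, counted with multiplicity.

\subsection{Fixed trees}
The vertices of the Bruhat--Tits tree are the homothety classes of lattices in a plane over $\Q_\ell$. A basis $e_1,e_2$ determines a line with vertices $u_i=[\Z_\ell e_1+\ell^i\Z_\ell e_2]$. Every line arises in this way, and every path lies on a line. For a vertex $x$, let $u_{i(x)}$ be the nearest vertex of this line, and let $t(x)$ be its distance from $x$. The thick $\ell$-trees are the sets
\begin{equation}\label{eq:S}
S(\alpha,\kappa,r)=\{x: t(x)\le\min\{i(x)-\alpha,\ \kappa-i(x),\ r\}\},\qquad r\le\kappa/2.
\end{equation}
Here $\alpha=0$ for $\HH^r_{\ell^\kappa}$ and $\HH^r_{\ell^{\infty,+}}$, while $\alpha=-\infty$ for $\HH^r_{\ell^\infty}$.

Let $\Sigma$ be a set of endomorphisms of the plane that preserve a common lattice. Let $\Fix(\Sigma)$ be the set of classes of all lattices that they preserve. Put
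\[
\delta_g([L])=\sup\{n\in\Z: g\in\Q_\ell+\ell^n\End(L)\},\qquad \delta=\inf_{g\in\Sigma}\delta_g .
\]

\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item For $n\ge0$, we have $\delta([L])\ge n$ if and only if $\Sigma$ preserves $L$ and acts by scalars on $L/\ell^nL$. The set $\Fix(\Sigma)=\{\delta\ge0\}$ is a thick $\ell$-tree of thickness $r=\sup\delta$. If $r<\infty$, then $\delta=r-\dist(\cdot,Z)$, where $Z$ is a finite path, a ray or a line. On $\Fix(\Sigma)$, the function $\delta$ is the distance to the nearest vertex of valency at most $\ell$.
\item If $\Sigma$ consists of matrices $\sm{a&b\\0&d}$, then $\Fix(\Sigma)$ contains a ray and has thickness $\inf v_\ell(a-d)$. It contains a line if and only if $\Sigma$ is simultaneously diagonalizable.
\item The fixed trees of $\sm{1&1\\0&1}$, $\sm{1&0\\ \ell^\kappa&1}$ and $\diag(a,d)$, with $a,d\in\Z_\ell$, are given by
\[
t(x)\le i(x),\qquad t(x)\le\kappa-i(x),\qquad t(x)\le v_\ell(a-d).
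\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g\in\Sigma$ and $g=\lambda+\ell^nm$, with $n\ge0$ and $m\in\End(L)$. Then $\lambda$ is a difference of commuting integral elements, so $\lambda\in\Z_\ell$. This proves the first assertion. For $g=\sm{a&b\\c&d}$, a change of basis gives
\begin{equation}\label{eq:delta}
\delta_g(u_i)=\min\{v_\ell(a-d),\ v_\ell(b)+i,\ v_\ell(c)-i\}.
\end{equation}
If $\Sigma$ consists of scalars, then $\delta=\infty$ and $\Fix(\Sigma)$ is the whole tree. Otherwise $\delta$ is finite and has two properties.
\begin{enumerate}
\item[(i)] Along a path, the successive increments of $\delta$ lie in $\{1,0,-1\}$ and never increase.
\item[(ii)] A vertex $x$ has at most two neighbors $y$ with $\delta(y)\ge\delta(x)$.
\end{enumerate}
Property (i) follows from \eqref{eq:delta}. For (ii), let $x=[L]$, choose $g$ with $\delta_g(x)=\delta(x)=n$, and write $g=\lambda+\ell^nm$ with $m\in\End(L)$. Then $m$ is not scalar on $L/\ell L$. By \eqref{eq:delta}, a neighbor $y$ with $\delta_g(y)\ge n$ corresponds to an eigenline of $m$ in $L/\ell L$, and there are at most two of these.

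Suppose that $\delta$ has a maximum $r$, attained on the set $Z$. By (i), $Z$ is connected and $\delta=r-\dist(\cdot,Z)$. By (ii), $Z$ is a finite path, a ray or a line. Suppose instead that $\delta$ is unbounded. By (i), $\delta$ increases toward exactly one neighbor of each vertex and decreases toward all the others. We may therefore choose the line so that $\delta(u_i)=i$. Then $\delta(x)=i(x)-t(x)$ and $\Fix(\Sigma)=S(0,\infty,\infty)$.

In both cases, a vertex has valency $\ell+1$ in $\Fix(\Sigma)$ if $\delta\ge1$, and valency at most $2$ if $\delta=0$. Every vertex has a neighbor at which $\delta$ is smaller. This proves (1).

In (2), formula \eqref{eq:delta} gives $\delta(u_i)=\min\{A,A'+i\}$, where $A=\inf v_\ell(a-d)$. So $\Fix(\Sigma)$ contains a ray. If $A<\infty$, then $\delta(u_i)=A$ for all large $i$, and (i) and (ii) show that $A$ is the maximum of $\delta$. If $A=\infty$, then $\sup\delta=\infty$. Applying \eqref{eq:delta} to an arbitrary basis shows that the corresponding line is fixed exactly when $\Sigma$ is diagonal in that basis.

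In (3), the values on the line are given by \eqref{eq:delta}. By (i) and (ii), $\delta_g$ drops by one with each step away from the line, unless $g$ is scalar.
\end{proof}

\section{Isogeny graphs as quotients of products of trees}\label{sec:dec}

Let $E/K$ be an elliptic curve and put $D=\End_K(E)\otimes\Q$. For each prime $\ell$ we define a pointed tree $\T_\ell$, with edges of weight $\ell$, on which $D^\times$ acts.
\begin{itemize}
\item If $\ell\ne p$, then $\T_\ell=\Fix(\rho_\ell(G_K))$, with base point $[T_\ell E]$. The action is through $V_\ell E$.
\item If $\ell=p$ and $E$ is ordinary, put $m=\sup\{b:j(E)\in K^{p^b}\}$. Then $\T_p$ is the ray or line on the integers $\ge-m$, with base point $0$. An element $\alpha$ translates by $-\nu(\alpha)$, where $\nu(\phi)=v_p(\deg_i\phi)-v_p(\deg_s\phi)$ compares the inseparable and separable degrees.
\item If $\ell=p$ and $E$ is supersingular, then $\T_p$ is the edge on $\Z/2\Z$, with base point $0$. An element $\alpha$ translates by $\nu(\alpha)$, where now $\nu(\phi)=v_p(\deg\phi)\bmod2$.
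\end{itemize}

\begin{proposition}\label{prop:dec}
We have $\G(E/K)\cong D^\times\backslash\Sq_\ell\T_\ell$, and $\Q^\times$ acts trivially. In particular, $\G(E/K)\cong\Sq_\ell\T_\ell$ if $\End_KE=\Z$.
\end{proposition}

\begin{proof}
Consider the pairs $(E',\phi)$ with $0\ne\phi\in\Hom_K(E,E')\otimes\Q$. Identify $(E',\phi)$ with $(E'',c\iota\phi)$ whenever $c\in\Q^\times$ and $\iota:E'\to E''$ is a $K$-isomorphism. These classes are the vertices of a graph $\widetilde\G$, in which each $K$-subgroup scheme $C\subset E'$ of prime order gives an arrow to $E'/C$ with the composite map. The group $D^\times$ acts by $\phi\mapsto\phi\alpha^{-1}$. Two vertices lie in the same orbit exactly when their curves are $K$-isomorphic. Hence $\G(E/K)=D^\times\backslash\widetilde\G$.

Each vertex of $\widetilde\G$ is represented by $E\to E/C$ for a unique finite $K$-subgroup scheme $C$ that is \emph{primitive}, meaning that it contains no $E[n]$ with $n>1$. A finite subgroup scheme is the direct sum of its primary parts, and it is primitive exactly when they all are. An arrow of weight $\ell$ enlarges the $\ell$-primary part with index $\ell$, and then divides by $E[\ell]$ if possible. It leaves the other parts unchanged. So $\widetilde\G$ is the weak product of its subgraphs formed by the primitive subgroups of $\ell$-power order. It remains to identify these subgraphs with the $\T_\ell$.

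For $\ell\ne p$, the map $(E',\phi)\mapsto[\phi^{-1}T_\ell E']$ does this, and it is equivariant. For $\ell=p$ we use $(E',\phi)\mapsto\nu(\phi)$. This is equivariant because $\nu$ is additive under composition and vanishes on $\Q^\times$. If $E$ is supersingular, its only subgroups of $p$-power order are the kernels of the powers of Frobenius. The second of these is $E[p]$, so we obtain an edge.

If $E$ is ordinary, a primitive subgroup of $p$-power order is either the kernel of a power of Frobenius, which is always defined over $K$, or the unique \'etale subgroup $C_b\subset E_{\overline K}$ of order $p^b$. We claim that $C_b$ is defined over $K$ exactly when $j(E)\in K^{p^b}$ (compare \cite[Lecture 1, \S2]{Ulm}).

If $C_b$ is defined over $K$, then the dual of $E\to E/C_b$ is purely inseparable. Hence $E\cong(E/C_b)^{(p^b)}$ and $j(E)\in K^{p^b}$. Conversely, if $j(E)\in K^{p^b}$, then $E$ is isomorphic over $K^s$ to $E_1^{(p^b)}$ for some $E_1/K$. So $C_b$, being the kernel of the iterated Verschiebung, is defined over $K^s$. It descends to $K$ because it is unique. This proves the claim, and we obtain the path on the integers $\ge-m$.
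\end{proof}

\section{Products of thick trees}\label{sec:I}

We first show that \eqref{eq:adm} is necessary, and then that it is sufficient.

\begin{proposition}\label{prop:nec}
For every $E/K$ and every $\ell\ne p$, the thick tree $\T_\ell$ satisfies \eqref{eq:adm} with $k=K$.
\end{proposition}

\begin{proof}
If $r_\ell\ge n$, then $G_K$ acts by scalars on $L/\ell^nL$ for some lattice $L$, by Lemma \ref{lem:tree}. So the values of $\chi_\ell=\det\rho_\ell$ are squares modulo $\ell^n$. This gives $r_\ell\le s_\ell(K)$.

Now let $n$ be the left side of \eqref{eq:adm}. The tree contains a path of length $2n$, which we may take to be $u_{-n},\dots,u_n$. By \eqref{eq:delta}, each $\rho_\ell(\sigma)$ is congruent modulo $\ell^n$ to a matrix $\diag(a,d)$, and $ad$ is a square modulo $\ell^n$. Since $\ell^n\mid24$, every unit modulo $\ell^n$ has square $1$. Hence $ad\equiv1$ and $a\equiv d$. Thus $\delta(u_0)\ge n$, and so $r_\ell\ge n$.
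\end{proof}

\begin{lemma}\label{lem:stab}
Let $S$ be a thick $\ell$-tree satisfying \eqref{eq:adm}, and put $C_\ell=\chi_\ell(G_k)$. Let $U$ be the group of automorphisms $g$ of the plane with $gL=L$ for all $[L]\in S$. Then $\det U\supset C_\ell$, and the group $U'=\{g\in U:\det g\in C_\ell\}$ has fixed tree exactly $S$.
\end{lemma}

\begin{proof}
Write $S=S(\alpha,\kappa,r)$ as in \eqref{eq:S}, and let $c\in C_\ell$. Since $r\le s_\ell(k)$, there is a unit $a$ with $v_\ell(a^2-c)\ge r$. This also holds for $r=\infty$, by compactness. By Lemma \ref{lem:tree}(3), $\diag(a,c/a)\in U$. So $\det U\supset C_\ell$.

The group $U'$ contains $\sm{1&1\\0&1}$ if $\alpha=0$, and it contains $\sm{1&0\\ \ell^\kappa&1}$ if $\kappa<\infty$. Hence every $x\in\Fix(U')$ satisfies $t(x)\le\min\{i(x)-\alpha,\kappa-i(x)\}$. If $r=\lfloor\kappa/2\rfloor$, including the case $r=\infty$, this already gives $\Fix(U')=S$.

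Otherwise it suffices to find $\diag(a,d)$ with $ad\in C_\ell$ and $v_\ell(a-d)=r$. By \eqref{eq:adm}, either $r=s_\ell(k)$ or $r\ge v_\ell(24)$. In the first case, choose $c\in C_\ell$ that is not a square modulo $\ell^{r+1}$, and take $\diag(a,c/a)$ as above. In the second case, take $\diag(a,a^{-1})$ with $v_\ell(a^2-1)=r$. Explicitly, take $a=2$ if $r=0$ (so that $\ell\ge5$), take $a=1+\ell^r$ if $\ell$ is odd and $r\ge1$, and take $a=1+2^{r-1}$ if $\ell=2$ (so that $r\ge3$).
\end{proof}

\begin{proposition}\label{prop:realI}
Every $k$-admissible graph of type \textup{(I)} occurs over an algebraic extension of $k(t)$ that is regular over $k$.
\end{proposition}

\begin{proof}
Let $E/k(t)$ have $j(E)=t$. Put $\rho=\prod_{\ell\ne p}\rho_\ell$, $\chi=\det\rho$ and $C=\chi(G_k)$. For $\ell\ne p$, embed $\HH_\ell$ in the Bruhat--Tits tree so that $x_\ell=[T_\ell E]$. Let $U_\ell'\subset U_\ell\subset\GL_2(\Z_\ell)$ be the groups of Lemma \ref{lem:stab}, and put
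\[
G=\Bigl\{g\in\prod\nolimits_{\ell\ne p}U_\ell:\det g\in C\Bigr\}.
\]
This is a closed group containing $-1$. Since $\det U_\ell\supset C_\ell$ for every $\ell\neq p$, we have $\det G=C$, and $G$ projects onto each $U_\ell'$.

Let $K$ be the fixed field of $\rho^{-1}(G)$. By (E3), $\pm\rho(G_{k(t)})$ is the group of all matrices with determinant in $C$. Hence $\pm\rho(G_K)=G$. By Lemma \ref{lem:stab}, the pointed tree $\T_\ell$ of $E/K$ is $(\HH_\ell,x_\ell)$ for all $\ell\ne p$.

To see that $K/k$ is regular, lift $\sigma\in G_k$ to $\widetilde\sigma\in G_{k(t)}$, and choose $g\in G$ with $\det g=\chi(\sigma)$. By (E3), we can multiply $\widetilde\sigma$ by an element of $G_{k^s(t)}$ so that $\rho(\widetilde\sigma)=\pm g$. Then $\widetilde\sigma\in G_K$. So $G_K\to G_k$ is surjective. As $K/k$ is also separable, it is regular.

Since $\End_KE=\Z$, Proposition \ref{prop:dec} finishes the proof if $p=0$. If $p>0$, then $t\notin K^p$, because $K/k(t)$ is separable. So $\T_p$ is a ray with its endpoint as base point. Replacing $E$ by $E^{(p^m)}$ moves this base point anywhere on the ray and changes no other factor. To obtain a line, replace $K$ by $K(t^{1/p^\infty})$. This does not change the Galois group. The new field is separable over $k(t^{1/p^\infty})$, hence over $k$, so it is still regular over $k$.
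\end{proof}

\begin{remark}
Let $k\ne\Q$ be a number field. By a theorem of Zywina \cite{Zyw}, some curve over $k$ has as its adelic image the group of all matrices with determinant in $C$. Using that curve in the proof above realizes the graph over an algebraic extension $K/k$ with $\chi(G_K)=\chi(G_k)$. If the graph is finite, then $K$ is a number field.
\end{remark}

\section{Complex multiplication}\label{sec:II}

Let $F$ be an imaginary quadratic field. Put $F_\ell=F\otimes\Q_\ell$ and $R_\ell=\OO(1)\otimes\Z_\ell=\Z_\ell[\omega]$. The $\Z_\ell$-subalgebras of $R_\ell$ are the rings $\Z_\ell+\ell^nR_\ell$ with $0\le n\le\infty$, where $\ell^\infty=0$.

For a supernatural number $\ff$, let $\T_\ell(F,\ff)$ be the fixed tree of $\Z_\ell+\ell^{v_\ell(\ff)}R_\ell$ acting on $F_\ell$, with base point $[R_\ell]$. The tree $\T_\ell(F,1)$ consists of the classes of fractional ideals. It is therefore a line, an edge or a vertex, according as $\ell$ is split, ramified or inert. Since $\delta_{\ell^n\omega}=\delta_\omega+n$, Lemma \ref{lem:tree} shows that $\T_\ell(F,\ff)$ is the $v_\ell(\ff)$-neighborhood of $\T_\ell(F,1)$, as in the introduction. Lattices in $F$ correspond to families of local lattices that are almost all equal to $R_\ell$. Hence
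\begin{equation}\label{eq:V}
\V(F,\ff)\cong F^\times\backslash\Sq_\ell\T_\ell(F,\ff).
\end{equation}

Now suppose that $D=F$. For $\ell\ne p$, the module $V_\ell E$ is free of rank one over $F_\ell$, and $G_K$ acts on it through a character $\psi_{E,\ell}:G_K\to R_\ell^\times$. Define the supernatural number $\ff(E)$, not divisible by $p$, by
\[
\Z_\ell[\psi_{E,\ell}(G_K)]=\Z_\ell+\ell^{v_\ell(\ff(E))}R_\ell\qquad(\ell\ne p).
\]

\begin{proposition}\label{prop:volc}
If $D=F$, then $\G(E/K)\cong\V(F,\ff(E))$, unless $E$ is supersingular and $p$ is inert in $F$. In that case $\G(E/K)\cong\V(F,\ff(E))\sq\HH^0_p$.
\end{proposition}

\begin{proof}
For $\ell\ne p$, choose $F_\ell$-linear isomorphisms $V_\ell E\cong F_\ell$ that carry $T_\ell E$ to $R_\ell$ for almost all $\ell$. They identify $\T_\ell$ with $\T_\ell(F,\ff(E))$ equivariantly. By Proposition \ref{prop:dec} and \eqref{eq:V}, it remains to compare $\T_p$ with $\T_p(F,1)$ when $p>0$.

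Suppose that $E$ is ordinary. Then $j(E)\in\overline\F_p$ by (E1), so $\T_p$ is a line. The action of $F$ on the rank one Tate module of $E(\overline K)[p^\infty]$ gives an embedding $F\to\Q_p$. It defines a split prime $\mathfrak p$ with $v_p(\deg_s\alpha)=v_{\mathfrak p}(\alpha)$. Hence $\nu(\alpha)=v_{\overline{\mathfrak p}}(\alpha)-v_{\mathfrak p}(\alpha)$. So $\T_p\cong\T_p(F,1)$ equivariantly.

Suppose that $E$ is supersingular. Then $p$ does not split in $F\subset B$, and $\alpha$ flips the edge $\T_p$ exactly when its norm has odd valuation at $p$. If $p$ is ramified, this is also the action on $\T_p(F,1)$. If $p$ is inert, the action is trivial and $\T_p(F,1)$ is a point, so the edge splits off as a factor.
\end{proof}

In the rest of this section, an \emph{$F$-curve} is an elliptic curve over $K$ that is not supersingular and has $D=F$. By (E1) and (E2), the $K$-isogeny class of an $F$-curve $E$ contains a curve with ring $\OO(f)$ if and only if $f\mid\ff(E)$. In particular $\ff(E)\in\D(K,F)$. Conversely, by (E2), every integer $f\in\D(K,F)$ is the conductor of the ring of some $F$-curve.

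\begin{lemma}\label{lem:twist}
Let $E$ and $E'$ be $F$-curves. If $\Delta_F<-4$, or if some prime divides both $\ff(E)$ and $\ff(E')$, then $\ff(E)=\ff(E')$.
\end{lemma}

\begin{proof}
Choose an isogeny $\phi:E\to E'$ over $K^s$, and use it to identify the two endomorphism algebras. For $\sigma\in G_K$, write $\sigma(\phi)=\phi\circ\xi(\sigma)$ with $\xi(\sigma)\in F^\times$. Since $G_K$ acts trivially on $F$, the map $\xi$ is a homomorphism. Its image is finite, so it lies in $\OO(1)^\times$. Moreover $\psi_{E',\ell}=\xi\psi_{E,\ell}$ for all $\ell\ne p$.

If $\Delta_F<-4$, then $\xi$ takes values in $\{\pm1\}$. If $\ell$ divides both $\ff(E)$ and $\ff(E')$, then $\xi$ takes values in $\OO(1)^\times\cap(\Z_\ell+\ell R_\ell)=\{\pm1\}$. In both cases the two characters generate the same algebra at every prime.
\end{proof}

\begin{proposition}\label{prop:cond}
If $E$ is an $F$-curve, then $\ff(E)$ is maximal in $\D(K,F)$, unless $\ff(E)=1$ and $\Delta_F\in\{-3,-4\}$. Conversely, every maximal element of $\D(K,F)$ equals $\ff(E)$ for some $F$-curve $E$.
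\end{proposition}

\begin{proof}
Let $\fg\in\D(K,F)$. Suppose that $\Delta_F<-4$, or that a prime $\ell$ divides both $\fg$ and $\ff(E)$. We claim that $\fg\mid\ff(E)$. Let $g$ be an integer dividing $\fg$; in the second case we may assume that $\ell\mid g$. There is an $F$-curve $E'$ with ring $\OO(g)$, and Lemma \ref{lem:twist} gives $g\mid\ff(E')=\ff(E)$. This proves the claim, and the first assertion follows.

Now let $\fg$ be maximal. If $\fg=1$, let $E$ be any $F$-curve. Otherwise let $E$ have ring $\OO(\ell)$ for a prime $\ell\mid\fg$. In both cases $\fg\mid\ff(E)$, so equality holds.
\end{proof}

Suppose that $\Delta_F\in\{-3,-4\}$ and $1\in\D(K,F)$, so that $p\ne2,3$. Let $E_a$ be the curve $y^2=x^3+a$ if $\Delta_F=-3$, and $y^2=x^3+ax$ if $\Delta_F=-4$. It is the twist of $E_1$ by the Kummer character of $a$ with values in $\OO(1)^\times$. These units generate the ring $\OO(1)$. Over $K(t)$, the group $G_{\overline K(t)}$ acts on each $V_\ell E_t$ through all of $\OO(1)^\times$. Hence
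\begin{equation}\label{eq:generic}
\G(E_t/K(t))\cong\V(F,1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cm}]
The first assertion follows from Propositions \ref{prop:volc} and \ref{prop:cond}. Let $K\supset F$ be a number field, where $\Delta_F\in\{-3,-4\}$. Choose $a\in K$ with valuation $1$ at two primes of distinct residue characteristics, both at least $5$. The curve $E_1$ has good reduction at these primes. For each $\ell$, at least one of the two primes does not divide $\ell$, and its inertia group acts on $V_\ell E_a$ through all of $\OO(1)^\times$. So $\ff(E_a)=1$.
\end{proof}

\section{Supersingular curves}\label{sec:III}

Let $E/K$ be supersingular, and let $\OO=\End(E_{K^s})$, a maximal order in $B$. The group $G_K$ acts on $\OO$ through a finite group $\Gamma\subset\Aut(\OO)\subset B^\times/\Q^\times$, and $D=B^\Gamma$. Since $B$ is definite, $\Gamma$ is a finite subgroup of $\mathrm{SO}(3)$. For $\ell\ne p$ we have $B\otimes\Q_\ell=\End(V_\ell E)$, and $\sigma\in G_K$ acts on this algebra as conjugation by $\rho_\ell(\sigma)$. So $\Gamma$ is the image of $G_K$ in $\PGL(V_\ell E)$, and $\T_\ell$ is the set of vertices fixed by $\Gamma$.

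The fractional two-sided ideals of $\OO$ are the rational multiples of $\OO$ and of the prime $\mathfrak P$ above $p$. So each element of $\Gamma$ is represented by some $\gamma\in\OO$ of reduced norm $1$ or $p$. The elements of norm $1$ form a subgroup $\Gamma_0$ of index at most $2$. If $\gamma$ has norm $p$, then $\gamma\in\mathfrak P$, and its trace is a multiple of $p$ with square less than $4p$. Up to sign and conjugation in $\Q(\gamma)$, the nontrivial possibilities are therefore as follows.
\begin{equation}\label{eq:elements}
\begin{array}{l|ccccc}
\gamma&i&\zeta_3&\sqrt{-p}&1+i\ \ (p=2)&\tfrac12(3+\sqrt{-3})\ \ (p=3)\\ \hline
\text{norm}&1&1&p&p&p\\
\text{order in }\Gamma&2&3&2&4&6
\end{array}
\end{equation}
Since $p$ cannot split in a subfield of $B$, the element $i$ requires $p\not\equiv1\bmod4$, and $\zeta_3$ requires $p\not\equiv1\bmod3$.

\begin{lemma}\label{lem:parity}
We have $\Gamma=\Gamma_0$ if and only if $\F_{p^2}\subset K$.
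\end{lemma}

\begin{proof}
The action on the tangent space is a $G_K$-equivariant ring homomorphism $\OO\to K^s$. It identifies $\OO/\mathfrak P$ with $\F_{p^2}$. Conjugation by a unit of $\OO$ acts trivially on this field. An element of norm $p$ is a uniformizer of $\OO\otimes\Z_p$, so conjugation by it acts nontrivially \cite[Chapter 13]{Voi}.
\end{proof}

\begin{proposition}\label{prop:ss}
The graph $\G(E/K)$ is $K$-admissible of type \textup{(III)}. Its row in Table \ref{ta:ss} is determined by $\Gamma$ as follows.
\begin{enumerate}
\item If $\Gamma$ is trivial, it is row $1$.
\item If $\Gamma=\langle\sqrt{-p}\rangle$, it is row $2$. If $\Gamma$ is another nontrivial cyclic group, then $D$ is $\Q(i)$ or $\Q(\sqrt{-3})$. The row is then $3$ or $5$ if $p$ is inert in $D$, and $7$ or $8$ if $p$ is ramified.
\item If $\Gamma$ is not cyclic, it is row $4$ if $\Gamma\cong(\Z/2\Z)^2$ and $p\ne2$, row $6$ if $\Gamma\cong S_3$ and $p\ne3$, and row $9$ otherwise.
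\end{enumerate}
\end{proposition}

\begin{proof}
If $\Gamma$ is trivial, then $D$ and the trees $\T_\ell$ are the same as over $\overline K$. Since $E_{\overline K}$ descends to $\overline\F_p$, Proposition \ref{prop:dec} gives $\mathcal B_p$. Lemma \ref{lem:parity} gives $\F_{p^2}\subset K$.

Let $\Gamma=\langle\gamma\rangle$ with $\gamma$ in \eqref{eq:elements}. Then $D=\Q(\gamma)$. For $\ell\ne p$, the determinant of $\gamma$ is an $\ell$-adic unit, so $\T_\ell=\Fix(\gamma)$. The conductor of $\Z[\gamma]$ is prime to $p$, and therefore equals $\ff(E)$. It is $f_p$ for $\gamma=\sqrt{-p}$, and $1$ in the other cases. Now Proposition \ref{prop:volc} and Lemma \ref{lem:parity} give (2), together with the conditions in the table.

Let $\Gamma$ be noncyclic. The finite subgroups of $F^\times/\Q^\times$ are cyclic for every imaginary quadratic $F$, so $D=\Q$. Hence $\G(E/K)\cong\bigl(\Sq_{\ell\ne p}\T_\ell\bigr)\sq\HH^0_p$.

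Suppose that $\T_\ell$ contains an edge, where $\ell\ne p$. Then $\Gamma$ lies in the pointwise stabilizer of an edge in $\PGL_2(\Q_\ell)$, which is an extension of $\F_\ell^\times$ by a pro-$\ell$ group. So $\Gamma$ has a normal Sylow $\ell$-subgroup, and the quotient is cyclic of order dividing $\ell-1$. As $\Gamma$ is not cyclic, $\ell$ divides its order, so $\ell\in\{2,3\}$ by \eqref{eq:elements}. If $\ell=2$, then $p\ne2$, so $\Gamma$ is a $2$-group with no element of order $4$. Thus $\Gamma\cong(\Z/2\Z)^2$. If $\ell=3$, then the Sylow subgroup, being a subgroup of $\mathrm{SO}(3)$ of odd order, is cyclic. It has order $3$ by \eqref{eq:elements}, and so $\Gamma\cong S_3$.

Conversely, suppose that $\Gamma\cong(\Z/2\Z)^2$ and $p\ne2$, or that $\Gamma\cong S_3$ and $p\ne3$. Then $\Gamma_0$ contains $\zeta=i$ or $\zeta=\zeta_3$, respectively. So $p\equiv3\bmod4$ or $p\equiv2\bmod3$. Let $\ell$ be the prime ramified in $\Q(\zeta)$. The fixed tree of $\zeta$ at $\ell$ is an edge. The group $\Gamma$ normalizes $\langle\zeta\rangle$, so it preserves this edge. It fixes some vertex, necessarily on this edge, and hence it fixes both. Thus $\T_\ell=\HH^0_\ell$.

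An involution of $\Gamma$ outside $\langle\zeta\rangle$ is represented by an element that anticommutes with $i$ or $\sqrt{-3}$, respectively. If this element had norm $1$, then $B$ would be $(-1,-1)_\Q$ or $(-3,-1)_\Q$, so $p$ would be $2$ or $3$, respectively. Hence $\Gamma\ne\Gamma_0$ and $\F_{p^2}\not\subset K$. We obtain rows 4 and 6.

In all remaining cases the trees $\T_\ell$ with $\ell\neq p$ are points, and the graph is $\HH^0_p$. If $p\ge5$, then $\OO^\times/\{\pm1\}$ has order at most $3$, so a noncyclic $\Gamma$ is $(\Z/2\Z)^2$ or $S_3$. The remaining cases therefore have $p\in\{2,3\}$.
\end{proof}

\begin{proposition}\label{prop:realIII}
Every $k$-admissible graph of type \textup{(III)} occurs over $k(t)$.
\end{proposition}

\begin{proof}
\textbf{Rows 1 and 2.} There is a curve over $\F_p$ with Frobenius $\sqrt{-p}$ \cite[Theorem 4.1]{Wat}. Over $k$ or $k(t)$, its group $\Gamma$ is trivial if $\F_{p^2}\subset k$, and is $\langle\sqrt{-p}\rangle$ otherwise.

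\textbf{Rows 3 to 6.} If $p\equiv3\bmod4$, take $y^2=x^3+tx$ and $\zeta=i$. If $p\equiv2\bmod3$, take $y^2+ty=x^3$ and $\zeta=\zeta_3$. At $t=1$ these are curves over $\F_p$ with $p+1$ points, so with Frobenius $\pi=\sqrt{-p}$. Our curves are their twists by the Kummer cocycle of $t$, which maps $G_{\overline k(t)}$ onto $\langle\zeta\rangle$. Hence $\Gamma=\langle\zeta\rangle$ if $\F_{p^2}\subset k$, and $\Gamma=\langle\zeta,\pi\rangle$ otherwise. As $\pi\zeta\pi^{-1}=\zeta^{-1}$, the latter group is $(\Z/2\Z)^2$ or $S_3$, respectively.

\textbf{Rows 7 and 8.} The curves $y^2+y=x^3+x+1$ over $\F_2$ and $y^2=x^3-x-1$ over $\F_3$ have trace $p$. Their Frobenius elements therefore generate $\Z[i]$ and $\Z[\zeta_3]$. Twist them by a character of $G_{k(t)}$ with values in $\langle i\rangle$ or $\langle\zeta_3\rangle$ that is surjective on $G_{\overline k(t)}$. Such characters exist by Artin--Schreier--Witt theory. Then $\Gamma$ is cyclic and contains $i$ or $\zeta_3$.

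\textbf{Row 9.} If $p=3$, take $y^2=x^3+tx+t$, which has $j=0$. The cubic is irreducible with discriminant $-t^3$, so its Galois group is $S_3$. This group is a quotient of $\Gamma$, so $\Gamma$ is neither cyclic nor $(\Z/2\Z)^2$. If $p=2$, take $y^2+y=x^3+tx$, which also has $j=0$. Its $3$-division polynomial $x^4+x+t^2$ is irreducible over $\overline k(t)$, with Galois group $(\Z/2\Z)^2$. This group is a subquotient of $\Gamma$, so $\Gamma$ is neither cyclic nor $S_3$.
\end{proof}

\section{The classification}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The supersingular case is Proposition \ref{prop:ss}. For the other curves, use Propositions \ref{prop:dec} and \ref{prop:nec} if $\End_kE=\Z$, and Propositions \ref{prop:volc} and \ref{prop:cond} otherwise.

(2) If $K/k$ is regular, then $G_K\to G_k$ is surjective and $k$ is algebraically closed in $K$. So the two fields have the same admissible graphs, and necessity follows from (1). Sufficiency follows from Proposition \ref{prop:realI}, from Theorem \ref{thm:cm} together with \eqref{eq:generic}, and from Proposition \ref{prop:realIII}.

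(3) If $p>0$, type (III) is characterized by the property that exactly one arrow of weight $p$ leaves each vertex. Next, let $\Lambda$ be the set of primes $\ell$ for which there is a finite nonempty set $X$ of vertices, each having at least two arrows of weight $\ell$ that end in $X$. For a product of trees, $\Lambda$ is empty. For $\mathcal B_p$, it consists of all $\ell\ne p$.

For $\V(F,\ff)$, and for the products in rows 3 and 5, $\Lambda$ is the set of primes that split in $F$. Indeed, if $\ell$ splits, take for $X$ the vertices of conductor $1$. If $\ell$ does not split, consider a vertex of $X$ whose conductor has the largest $\ell$-adic valuation. At most one of its arrows of weight $\ell$ ends in $X$.

Thus the graph determines its type and the algebra $D$. In a product of trees, each connected component of the subgraph of weight $\ell$ is a copy of the factor at $\ell$. If $D=F$, then by Lemma \ref{lem:tree}(1), $v_\ell(\ff)$ is the supremum of the distances, along arrows of weight $\ell$, from a vertex to the nearest vertex with at most $\ell$ such arrows. These data also separate the rows of Table \ref{ta:ss}.
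\end{proof}

Let $h(f)=\#\Pic\OO(f)$, and let $F[f]$ be the ring class field of $\OO(f)$, which has degree $2h(f)$ over $\Q$. Put $u=\#\OO(1)^\times/2$. We use the class number formula \cite[Theorem 7.24]{Cox}:
\begin{equation}\label{eq:class}
h(f)=\frac{h(1)}u\,\theta(f)\quad(f>1),\qquad\text{where}\quad\theta(f)=f\prod_{\ell\mid f}\Bigl(1-\frac{\epsilon_\ell}\ell\Bigr),\quad\epsilon_\ell=\Bigl(\frac{\Delta_F}{\ell}\Bigr).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:lists}]
(1) Since $s_2\ge1$ always, \eqref{eq:adm} forces $r_2\ge1$ when $\kappa_2\ge2$. Conversely, take a product of thick trees with this property. Let $k$ be generated over $\Q$ by $\sqrt{\ell^*}$ for the odd $\ell$ with $r_\ell\ge1$, together with $i$ if $r_2=2$, and with $\zeta_8$ if $r_2\ge3$. The numbers $-1$, $2$ and $\ell^*$ are independent modulo squares, so \eqref{eq:adm} holds for every $\ell$.

If $2$ splits in $F$, then $R_2^\times\subset\Z_2+2R_2$, so $\ff(E)$ is always even. Conversely, let $(F,\ff)$ satisfy the stated condition. By \eqref{eq:generic}, we may assume that $\ff>1$ or $\Delta_F<-4$. Put $k=\bigcup_{f\mid\ff}F[f]$, so that $\ff\in\D(k,F)$. It suffices to show that $\ff$ is maximal.

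If not, then $\ell\ff\in\D(k,F)$ for a prime $\ell$ with $v_\ell(\ff)<\infty$. Choose an integer $f_0\mid\ff$ with $v_\ell(f_0)=v_\ell(\ff)$, and with $f_0>1$ if $\ff>1$. Then $H_{\ell f_0}$ has a root in $F[f]$ for some integer $f$ with $f_0\mid f\mid\ff$. Apply Lemma \ref{lem:twist} over $F[f]$ to curves with rings $\OO(f)$ and $\OO(\ell f_0)$. It shows that $H_{\ell f}$ has a root in $F[f]$, so $h(\ell f)\le h(f)$. By \eqref{eq:class}, the ratio $h(\ell f)/h(f)$ is $\ell$ if $\ell\mid f$, and $\ell-\epsilon_\ell$ otherwise. So $\ell=2$ splits in $F$ and $\ff$ is odd, a contradiction.

(2) In characteristic $p$, the cyclotomic image of $G_K$ is a closed subgroup of the procyclic group generated by $p$. If $\F_{p^2}\subset K$, it consists of squares, so $s_\ell(K)=\infty=s_\ell(\F_{p^2})$ for all $\ell\ne p$. Otherwise it has odd supernatural index, and $s_\ell(K)=s_\ell(\F_p)$ for all $\ell\ne p$. Now apply Theorem \ref{thm:main}.
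\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:size}]
Let $[K:\Q]=d$, let $E/K$ have $D=F$, and put $\ff=\ff(E)$. For each integer $f\mid\ff$ the field $K$ contains a copy of $F[f]$, so $2h(f)\le d$. By \eqref{eq:class}, we get $\varphi(f)\le3d/2$, where $\varphi$ is Euler's function. So $\ff$ is an integer and $\ff=O(d^2)$. By Proposition \ref{prop:volc}, the isogeny class has size $\sum_{f\mid\ff}h(f)$. For $n\ge1$,
\begin{equation}\label{eq:ratio}
\frac{1+\theta(\ell)+\dots+\theta(\ell^n)}{\theta(\ell^n)}=\frac\ell{\ell-1}\Bigl(1-\frac{1-\epsilon_\ell}{\ell^n(\ell-\epsilon_\ell)}\Bigr),
\end{equation}
and the last bracket lies between $1-\ell^{-n}$ and $1$. The function $\theta$ is multiplicative, and $h(1)=1$ when $u>1$. So the size is at most
\[
h(\ff)\frac{\ff}{\varphi(\ff)}+1\le\frac d2\,(\exp(\gamma)+o(1))\log\log d,
\]
by Landau's theorem on the minimal order of $\varphi$.

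For the lower bound, take $F=\Q(\sqrt{-7})$, $n=\lfloor\log x\rfloor$ and $f=\prod_{\ell\le x}\ell^n$. Let $E$ be a curve with ring $\OO(f)$ over $K=F[f]$. Then $d=2h(f)$ and $\log\log d\sim\log x$. By \eqref{eq:ratio} and Mertens' theorem, the class has size at least $\frac d2(\exp(\gamma)+o(1))\log x$.
\end{proof}

\section{Isogeny graphs over \texorpdfstring{$p$}{p}-adic fields}\label{sec:local}

In this section $K$ is a finite extension of $\Q_p$, with uniformizer $\varpi$, normalized valuation $v_K$ and inertia group $I$. The tree $\T_p$ is now the fixed tree of $\rho_p$. Put $\W(E)=\Sq_{\ell\ne p}\T_\ell$, so that $\G(E/K)\cong\W(E)\sq\T_p$ when $\End_KE=\Z$. We use the following results.

\begin{enumerate}
\item[(L1)] (\cite{ST}.) If $j(E)$ is integral, then $E$ acquires good reduction $\widetilde E$ over $K(E[3])$ or $K(E[4])$. The group $G_K$ acts on $\widetilde E_{\overline\F_q}$ by semilinear automorphisms, compatibly with the isomorphisms $T_\ell E\cong T_\ell\widetilde E$ for $\ell\ne p$. In particular $I$ acts through $\Aut(\widetilde E_{\overline\F_q})$.
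\item[(L2)] (\cite[Chapter IV, A.1 and A.2]{Ser}.) If $j(E)$ is not integral, then $E$ is a quadratic twist of a Tate curve. For a Tate curve and every $\ell$, the module $V_\ell$ is a nonsplit extension of $1$ by $\chi_\ell$, and the extension modulo $\ell$ is nonsplit if $\ell\nmid v_K(j)$. If $j(E)$ is integral and $\widetilde E$ is ordinary, then $V_pE$ is an extension of the character $\eta=V_p\widetilde E$ by $\chi_p\eta^{-1}$. It splits only if $E_{\overline K}$ has CM.
\item[(L3)] (Katz--Lubin; \cite[Theorem 3.10.7]{Kat}, \cite[Theorem 3.3]{Buz}.) Suppose that $\widetilde E$ is supersingular. Let $\mathsf h(E)\in(0,1]$ be the valuation of the Hasse invariant of a good model, normalized by $v(p)=1$ and truncated at $1$. The curve $E$ has a canonical subgroup of order $p$ exactly when $\mathsf h(E)<p/(p+1)$, and this subgroup is Galois stable. For every subgroup $C$ of order $p$ that is not canonical,
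\[
\mathsf h(E/C)=\min\{\mathsf h(E)/p,\ 1/(p+1)\}.
\]
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:local}(1)]
Let $\End_KE=\Z$. Suppose first that $j(E)$ is not integral. Quadratic twisting does not change the trees. By (L2) and Lemma \ref{lem:tree}(2), $\T_\ell\cong\HH^{r_\ell}_{\ell^{\infty,+}}$, where $\ell^{r_\ell}$ is the number of roots of unity of $\ell$-power order in $K$. For almost all $\ell$, this tree is a ray and the base point is its endpoint. So all these curves have the same graph.

Now suppose that $j(E)$ is integral. Let $M$ be the compositum of all extensions of $K$ of degree at most $96$. It is a finite Galois extension, and $E$ has good reduction over it. By (L1), $\W(E)$ is determined by an elliptic curve over the residue field of $M$ together with a semilinear action of $\Gal(M/K)$. There are finitely many such data. It remains to show that there are finitely many possibilities for $\T_p$.

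Let $\widetilde E$ be ordinary. If $V_pE$ were split, then $E_{\overline K}$ would have CM by a field in which $p$ splits. That field embeds in $\Q_p$, contradicting $\End_KE=\Z$. Hence
\begin{equation}\label{eq:ord}
\T_p\cong\HH^r_{p^{\infty,+}},\qquad r=\inf_{\sigma\in G_K} v_p\bigl(\chi_p\eta^{-2}(\sigma)-1\bigr).
\end{equation}
On the inertia group of $M$, the character $\eta$ is trivial and $\chi_p$ is not. So $r$ is bounded in terms of $K$.

Let $\widetilde E$ be supersingular, and let $E_{-n},\dots,E_n$ be a path in $\T_p$ with $n\geq1$. At most one step out of $E_0$ is canonical, so we may assume that $E_0\to E_1$ is not. By (L3), a noncanonical step divides $\mathsf h$ by at least $p$. The step back must then be canonical, and so the next step forward is again noncanonical. Thus $\mathsf h(E_n)\le p^{-n}$. But $\mathsf h(E_n)\ge1/e(M/\Q_p)$. So the diameter of $\T_p$ is bounded in terms of $K$.
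\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(2)]
The hypothesis gives $p\ge5$ and $\zeta_p\notin K$. So the curves with non-integral $j$-invariant give the graph in (a). From now on $j(E)$ is integral. By (L1), the image of $I$ in $\Aut(\widetilde E_{\overline\F_q})/\{\pm1\}$ has order $n\in\{1,2,3\}$.

\textbf{Step 1.} \textit{The graph $\W(E)$.} If $n=1$, we may assume after a quadratic twist that $E$ has good reduction over $K$. Then $\T_\ell$, for $\ell\ne p$, is the corresponding tree of $\widetilde E/\F_q$. If $\widetilde E$ is ordinary of trace $a$, then $\W(E)\cong\W(F,f)$ with $f^2\Delta_F=a^2-4q$. Every $a$ prime to $p$ with $a^2<4q$ occurs \cite[Theorem 4.1]{Wat}. If $\widetilde E$ is supersingular, then its group $\Gamma$ is cyclic. By the proof of Proposition \ref{prop:ss}, $\W(E)$ is in the first column of the table in Theorem \ref{thm:local} if $q$ is a square. Otherwise it is $\W(\Q(\sqrt{-p}),f_p)$.

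If $n>1$, then $I$ acts through a cyclic group $\langle\zeta\rangle$. Here $\Z[\zeta]$ is the maximal order of $F=\Q(i)$ if $n=2$, and of $F=\Q(\sqrt{-3})$ if $n=3$. The curve $\widetilde E$ is ordinary exactly when $p$ splits in $F$. For $\ell\ne p$ we have $\T_\ell\subset\T_\ell(F,1)$. Since the action of $I$ is tame, a Frobenius element conjugates $\zeta$ to $\zeta^q$.

If $p$ splits in $F$ or $q$ is a square, then $\zeta^q=\zeta$. So $G_K$ acts through $R_\ell^\times$, and $\W(E)\cong\W(F,1)$. Otherwise $\zeta^q=\zeta^{-1}$. For split $\ell$, Frobenius then reverses the line $\T_\ell(F,1)$, so $\T_\ell$ is a point. For inert $\ell$ it is also a point. For the ramified prime $\ell$, Frobenius preserves the edge $\T_\ell(F,1)$ and fixes one of its vertices, hence both. So $\W(E)$ is $\HH^0_2$ if $n=2$, and $\HH^0_3$ if $n=3$.

\textbf{Step 2.} \textit{The tree $\T_p$.} Let $\widetilde E$ be ordinary. On $I$, the character $\eta^2$ has order at most $3$, while $\chi_p\bmod p$ has order at least $(p-1)/e>3$. So $\T_p$ has thickness $0$ by Lemma \ref{lem:tree}(2). If $\End_KE=\Z$, it is a ray by \eqref{eq:ord}.

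Let $\widetilde E$ be supersingular. Over an extension of $K$ of ramification index $n$, a quadratic twist of $E$ has good reduction. So $\mathsf h(E)\in\frac1{ne}\Z$. In particular, every such curve over $K$ has $\mathsf h\ge1/(3e)>1/(p+1)$. By (L3), no noncanonical subgroup can be defined over $K$. Moreover, if $\mathsf h(E)<1$, then $\mathsf h(E)\le1-1/(3e)<p/(p+1)$, and the canonical subgroup exists. Thus every vertex of $\T_p$ has valency at most one. The tree is an edge if $\mathsf h(E)<1$, and a point if $\mathsf h(E)=1$. If $n=e=1$, it must be a point.

Steps 1 and 2 show that every graph with $\End_KE=\Z$ is in the list.

\textbf{Step 3.} \textit{Existence.} In the examples below we may perturb the coefficients so that $j(E)$ is transcendental over $\Q$. This gives $\End_KE=\Z$, and it changes neither $\widetilde E$, $n$, $\W(E)$ nor $\mathsf h(E)$. We use the fact that the Hasse invariant has simple zeros \cite[Theorem 12.4.3]{KM}.

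Lifts of ordinary curves over $\F_q$ give the first family in (b). The supersingular curve with Frobenius $\sqrt{-p}$ over $\F_p$ has a lift to $K$ with $\mathsf h=1$, and one with $\mathsf h=1/e$. These give the graphs from the first row of (c).

Next consider $y^2=x^3+\varpi x+b$ with $v_K(b)\ge2$, and $y^2=x^3+ax+\varpi$ with $v_K(a)\ge1$. They have $n=2$ and $n=3$, respectively. When their reduction is ordinary, they give the second family in (b). When it is supersingular, their good models $y^2=x^3+x+b\varpi^{-3/2}$ and $y^2=x^3+a\varpi^{-2/3}x+1$ show that
\[
\mathsf h=\min\{1,(v_K(b)-\tfrac32)/e\}\qquad\text{and}\qquad\mathsf h=\min\{1,(v_K(a)-\tfrac23)/e\}.
\]
In each case both $\mathsf h<1$ and $\mathsf h=1$ occur. This gives the rest of (c).

Finally, the graphs with $\End_KE\ne\Z$ are $K$-admissible of type (II). By Theorem \ref{thm:cm}, it remains to realize $\V(F,1)$ when $F\subset K$ and $\Delta_F\in\{-3,-4\}$. Take the curve $E_\varpi$ of Section \ref{sec:II}. By Steps 1 and 2, all its trees have thickness $0$. Hence $\ff(E_\varpi)=1$.
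\end{proof}

\end{document}
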